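\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\bd}{\mathbb{D}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\p}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lni}{{L^\infty(\bt)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Toeplitz operators with logarithmically decaying symbol]
{On singular values of Toeplitz operators on Bergman space with logarithmically decaying symbol: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\p$ be the Toeplitz operator on the Bergman space of the unit disk with symbol
$$
\p(re^{i\theta})=\p_1(e^{i\theta})\,\bigl(1+\log(1/(1-r))\bigr)^{-\g},\quad \g>0.
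$$
Ko\"ita, Kupin, Naboko and Tour\'e proved that its singular values satisfy $(\log(n+1))^\g s_n(T_\p)\to\|\p_1\|_\infty$ when $\p_1$ is continuous or piecewise continuous. We give a short proof of their theorem, which applies the min-max principle to an explicit space of polynomials. A variant of the argument extends the theorem to all bounded measurable $\p_1$.
\end{abstract}

\maketitle

\section*{Introduction}

The singular values of a compact Toeplitz operator on the Bergman space reflect the decay of its symbol at the boundary. This article deals with logarithmic decay, and shows that the leading asymptotic term can then be found by elementary means. We begin with the notation.

Write $\bd$ for the open unit disk, $\bt$ for the unit circle, and $dA=dx\,dy/\pi$. The Bergman space $L^2_a(\bd)$ consists of the analytic functions in $L^2(\bd,dA)$, and $P_+$ is the orthogonal projection onto it. A symbol $\p\in L^\infty(\bd)$ defines the Toeplitz operator
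$$
T_\p f:=P_+(\p f),\quad f\in L^2_a(\bd);
$$
see Zhu \cite[Chap.~7]{zh} for background. The singular values of a compact operator $T$ are listed with multiplicity as $s_1(T)\ge s_2(T)\ge\dots$.

For positive symbols, the order of decay of $s_n(T_\p)$ is known in great generality up to multiplicative constants, see El-Fallah--El Ibbaoui \cite[Thm.~A]{ee}. For symbols of power decay, the exact constant was computed by Pushnitski.

\begin{theorem}[{\cite[Thm.~1.1]{pu}}]\label{t0}
Let $\g>0$, $\p_1\in C(\bt)$ and $\p(re^{i\theta})=\p_1(e^{i\theta})(1-r)^\g$. Then
$$
\lim_{n\to\infty}n^\g s_n(T_\p)=\frac{\Gamma(\g+1)}{2^\g}
\left(\int_0^{2\pi}|\p_1(e^{i\theta})|^{1/\g}\,\frac{d\theta}{2\pi}\right)^\g .
$$
\end{theorem}

From now on, $\g>0$ is fixed and
\begin{equation}\label{e01}
\p(re^{i\theta}):=\p_1(e^{i\theta})\,\p_0(r),\qquad
\p_0(r):=\Bigl(1+\log\frac1{1-r}\Bigr)^{-\g},
\end{equation}
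where $\p_1$ is bounded and complex-valued. Our subject is the following theorem of Ko\"ita--Kupin--Naboko--Tour\'e.

\begin{theorem}[{\cite[Thm.~0.3, Cor.~4.3]{kknt}}]\label{t1}
Let $\p$ be given by \eqref{e01}, with $\p_1$ continuous or piecewise continuous on $\bt$. Then
\begin{equation}\label{e02}
\lim_{n\to\infty}(\log(n+1))^\g\, s_n(T_\p)=\|\p_1\|_\lni .
\end{equation}
\end{theorem}

The proof in \cite{kknt}, the only earlier one known to us, follows the scheme of \cite{pu}. It approximates $\p_1$ by step functions and shows that the operators attached to different sectors are asymptotically orthogonal, a method going back to Birman--Solomyak \cite{bs2}. This requires a calculus of logarithmic operator ideals, a Watson-type lemma, and Schatten class bounds for adjacent sectors. The latter come from multiple integrals of Bergman kernels and a combinatorial inequality.

None of these tools is needed here. To bound $s_n(T_\p)$ from below, it is enough to find $n$ dimensions' worth of polynomials which concentrate near a point where $|\p_1|$ is largest. We can afford polynomials of degree $n^{1+o(1)}$, because the logarithm of this number is still equivalent to $\log n$. With so much room, it suffices to take polynomials whose coefficients are constant on long blocks.

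The devices involved are classical. Our blocks are shifts of the polynomial $1+z+\dots+z^{m-1}$ underlying the Fej\'er kernel, and testing a quadratic form on disjointly supported translates of one vector is standard in variational eigenvalue estimates. The upper bound rests on a comparison with the radial symbol, as in \cite[Lemma~2.4]{kknt}.

Section \ref{s1} recalls the min-max principle and proves two lemmas. Theorem \ref{t1} is proved in Section \ref{s2}. Section \ref{s3}, which is not needed for that proof, removes the continuity assumption and treats signed eigenvalues and the remainder term.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\bd,dA)$. We write $z=re^{i\theta}$ and regard functions of $r$ or of $e^{i\theta}$ as functions on $\bd$.

\section{Some elementary estimates}\label{s1}

\subsection{The min-max principle}
For a compact operator $T$ on an infinite-dimensional Hilbert space,
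\begin{equation}\label{e11}
s_n(T)=\min_{\codim F=n-1}\ \sup_{f\in F,\ \|f\|=1}\|Tf\|
=\max_{\dim E=n}\ \min_{f\in E,\ \|f\|=1}\|Tf\|,
\end{equation}
where $E$ and $F$ run over closed subspaces. This is the Courant--Fischer principle for $T^*T$, see \cite[Chaps.~9, 11]{bs1}. We combine it with the inequalities
\begin{equation}\label{e12}
\int_\bd(\re\p)\,|f|^2\,dA=\re(T_\p f,f)\le\|T_\p f\|\le\|\p_1\|_\lni\,\|\p_0f\|,
\end{equation}
valid for every unit vector $f\in L^2_a(\bd)$.

\subsection{Radial and angular localization}
For $f=\sum_{k\ge0}a_kz^k\in L^2_a(\bd)$ and $0<\rho\le1$, integration in polar coordinates gives
\begin{equation}\label{e13}
\int_{|z|<\rho}|f|^2\,dA=\sum_{k\ge0}\rho^{2k+2}\,\frac{|a_k|^2}{k+1}.
\end{equation}

\begin{lemma}\label{l1}
Let $f=\sum_{k\ge0} a_kz^k\in L^2_a(\bd)$ and $\|f\|=1$.
\begin{enumerate}
\item If $n\ge2$ and $a_0=\dots=a_{n-2}=0$, then
$$
\|\p_0f\|\le\Bigl(1+\log\frac n{\log n}\Bigr)^{-\g}+\frac1n .
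$$
\item If $f$ is a polynomial of degree less than $N$ and $0<\ep<1/2$, then
$$
\int_\bd\p_0|f|^2\,dA\ge(1-2\ep)\Bigl(1+\log\frac N\ep\Bigr)^{-\g}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\p_0$ is decreasing and $0<\p_0\le1$. In the first case, the integral \eqref{e13} is at most $\rho^{2n}$, so $\|\p_0f\|^2\le\p_0(\rho)^2+\rho^{2n}$. Take $\rho=1-(\log n)/n$, for which $\rho^n\le1/n$.

In the second case, the integral \eqref{e13} is at least $\rho^{2N}$, so $\int_\bd\p_0|f|^2\,dA\ge\p_0(\rho)\rho^{2N}$. Take $\rho=1-\ep/N$, for which $\rho^{2N}\ge1-2\ep$.
\end{proof}

The second lemma supplies polynomials concentrated near the point $z=1$.

\begin{lemma}\label{l2}
For all integers $n,m\ge1$, there is an $n$-dimensional space $E$ of polynomials of degree less than $(n+1)m$ such that
$$
\|(1-z)f\|^2\le\frac8m\,\|f\|^2,\quad f\in E.
$$
\end{lemma}

\begin{proof}
Let $E$ consist of the polynomials
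$$
f=(1+z+\dots+z^{m-1})\,g,\qquad g=\sum_{j=1}^nc_jz^{jm},\quad c_j\in\mathbb C.
$$
The exponents $jm+l$, where $1\le j\le n$ and $0\le l<m$, are distinct, and $jm+l+1\le2(jm+1)$. Hence $\dim E=n$ and
$$
\|f\|^2=\sum_{j=1}^n\sum_{l=0}^{m-1}\frac{|c_j|^2}{jm+l+1}\ge\frac m2\,\|g\|^2 .
$$
On the other hand, $(1-z)f=(1-z^m)g$, so $\|(1-z)f\|^2\le4\|g\|^2$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s2}

\subsection{STEP 1. The upper bound}
The functions with $a_0=\dots=a_{n-2}=0$ form a subspace of codimension $n-1$. By \eqref{e12} and Lemma \ref{l1}(1), the norm of $T_\p$ on this subspace tends to zero as $n\to\infty$, so $T_\p$ is compact. The same estimates and \eqref{e11} give
\begin{equation}\label{e21}
s_n(T_\p)\le\|\p_1\|_\lni\left[\Bigl(1+\log\frac n{\log n}\Bigr)^{-\g}+\frac1n\right],\quad n\ge2.
\end{equation}
Thus $\limsup_{n\to\infty}(\log(n+1))^\g s_n(T_\p)\le\|\p_1\|_\lni$ for every $\p_1\in\lni$.

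\subsection{STEP 2. The lower bound}
Since $\p_1$ is continuous outside a finite set, it suffices to show that
\begin{equation}\label{e22}
\liminf_{n\to\infty}\,(\log(n+1))^\g s_n(T_\p)\ge|\p_1(\zeta)|
\end{equation}
for each point of continuity $\zeta\in\bt$ with $\p_1(\zeta)\ne0$. Rotating the symbol replaces $T_\p$ by a unitarily equivalent operator. After a rotation and division by $\p_1(\zeta)$, we may therefore assume that $\zeta=1$ and $\p_1(1)=1$.

Fix $0<\ep<1/2$. Choose $0<\delta<1$ such that $\re\p_1(z/|z|)\ge1-\ep$ whenever $|1-z|<\delta$, and put $C:=(1+\|\p_1\|_\lni)/\delta^2$. Then
$$
\re\p\ge(1-\ep)\,\p_0-C\,|1-z|^2\quad\text{a.e. on }\bd .
$$
Indeed, for $|1-z|<\delta$ this follows from the choice of $\delta$, and for $|1-z|\ge\delta$ the right-hand side is at most $-\|\p_1\|_\lni$.

Integrate this inequality against $|f|^2\,dA$, where $f$ is any unit vector in the space $E$ of Lemma \ref{l2}. The first term on the right is estimated by Lemma \ref{l1}(2) with $N=(n+1)m$, and the second by Lemma \ref{l2}. By \eqref{e11} and \eqref{e12}, we get
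\begin{equation}\label{e23}
s_n(T_\p)\ge(1-3\ep)\Bigl(1+\log\frac{(n+1)m}\ep\Bigr)^{-\g}-\frac{8C}m,\qquad n,m\ge1.
\end{equation}
Take $m=\lceil(\log(n+1))^{\g+1}\rceil$. Then $\log m=o(\log n)$ and $(\log(n+1))^\g/m\to0$, so the lower limit in \eqref{e22} is at least $1-3\ep$. Letting $\ep\to0$ proves \eqref{e22} and the theorem. \hfill$\Box$

\section{Extensions and concluding remarks}\label{s3}

\subsection{Bounded measurable angular factors}
When $\p_1$ has no points of continuity, the test space can be selected by computing a trace. This device is familiar from proofs of Szeg\H{o}'s theorem on the eigenvalue distribution of Toeplitz matrices, see Grenander--Szeg\H{o} \cite{gs}; that theorem itself is not used.

\begin{theorem}\label{t2}
Formula \eqref{e02} holds for every $\p_1\in\lni$.
\end{theorem}

\begin{proof}
By \eqref{e21}, only the lower bound is needed, and we may assume $\p_1\neq0$. The essential range of $\p_1$ contains a point of modulus $\|\p_1\|_\lni$. Dividing by it, we arrange that $\esssup\re\p_1=\|\p_1\|_\lni=1$.

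Fix $0<\ep<1/2$. The bounded function $u:=\re\p_1-(1-\ep)$ is positive on a set of positive measure. Approximate the indicator of this set in $L^2(\bt)$ by a trigonometric polynomial, and multiply by a power of $z$. This yields an analytic polynomial $p$ such that the continuous function
$$
h(r):=\int_0^{2\pi}u(e^{i\theta})\,|p(re^{i\theta})|^2\,d\theta
$$
is positive at $r=1$, and hence on some interval $[\rho,1]$ with $0<\rho<1$. For all large $k$,
\begin{equation}\label{e31}
\int_\bd u\,\p_0\,|z^kp|^2\,dA=\frac{\rho^{2k+1}}\pi\int_0^1\Bigl(\frac r\rho\Bigr)^{2k+1}\p_0(r)h(r)\,dr>0,
\end{equation}
because the integral over $[0,\rho]$ stays bounded while the integral over $[\rho,1]$ tends to $+\infty$. Fix an integer $m>\deg p$ such that \eqref{e31} holds for all $k\ge m$, and set
$$
[f,g]:=\int_\bd\p_0f\bar g\,dA,\qquad q(f):=\int_\bd(\re\p)\,|f|^2\,dA .
$$

The polynomials $f_j:=z^{jm}p$, $j=1,\dots,2n$, have no monomials in common, so they are orthogonal for the inner product $[\cdot,\cdot]$. Let $\kappa_1\ge\dots\ge\kappa_{2n}$ be the eigenvalues of the form $q$ on their span, relative to this inner product. They are at most $1$, since $\re\p\le\p_0$. By \eqref{e31},
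$$
2n(1-\ep)\le\sum_{j=1}^{2n}\frac{q(f_j)}{[f_j,f_j]}=\sum_{j=1}^{2n}\kappa_j\le n+n\kappa_n ,
$$
and so $\kappa_n\ge1-2\ep$. The first $n$ eigenvectors span a space of polynomials of degree less than $(2n+1)m$. On this space, Lemma \ref{l1}(2) gives
\begin{equation}\label{e32}
q(f)\ge(1-2\ep)[f,f]\ge(1-2\ep)^2\Bigl(1+\log\frac{(2n+1)m}\ep\Bigr)^{-\g}\|f\|^2 .
\end{equation}
Here $m$ does not depend on $n$. Apply \eqref{e11} and \eqref{e12}, let $n\to\infty$, and then let $\ep\to0$.
\end{proof}

\subsection{Signed eigenvalues and the remainder term}
For real $\p_1$, put $\p_1^\pm:=\max\{\pm\p_1,0\}$. Let $\lambda_n^\pm(T_\p)$ be the $n$-th largest positive eigenvalue of $\pm T_\p$, or zero if there is none. The next statement should be compared with \cite[Cor.~4.2]{kknt}, which concerns continuous $\p_1$.

\begin{corollary}
For every real $\p_1\in\lni$,
$$
\lim_{n\to\infty}(\log(n+1))^\g\,\lambda^\pm_n(T_\p)=\|\p_1^\pm\|_\lni .
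$$
\end{corollary}

\begin{proof}
It is enough to consider the sign $+$. We apply the min-max principle to the form $(T_\p f,f)$. For unit vectors, $(T_\p f,f)\le\|\p_1^+\|_\lni\|\p_0f\|$, so Lemma \ref{l1}(1) gives the upper bound. If $\p_1^+\ne0$, normalize so that $\esssup\p_1=1$. The lower bound then follows from \eqref{e32}, whose proof used only that $\p_1$ is bounded and $\esssup\re\p_1=1$.
\end{proof}

Finally, the explicit bounds of Section \ref{s2} yield a rate of convergence.

\begin{corollary}
If $\p_1$ is H\"older continuous of some order $\alpha\in(0,1]$, then
$$
(\log n)^\g s_n(T_\p)=\|\p_1\|_\lni+O\Bigl(\frac{\log\log n}{\log n}\Bigr),\quad n\to\infty .
$$
\end{corollary}

\begin{proof}
The estimate from above follows from \eqref{e21}. For the estimate from below, assume $\p_1\ne0$ and let $\zeta$ in Step 2 be a maximum point of $|\p_1|$. Since $\bigl|1-z/|z|\bigr|\le2|1-z|$, one can take $\delta=c\,\ep^{1/\alpha}$ with $c>0$ depending only on $\p_1$, so that $C=O(\ep^{-2/\alpha})$. Now use \eqref{e23} for large $n$, with $\ep=1/\log n$ and $m=\lceil(\log n)^{\g+1+2/\alpha}\rceil$.
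\end{proof}

\end{document}
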